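\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ba}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\bh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
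\newcommand{\sN}{\mathscr N}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sZ}{\mathscr Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Div}{div}

\title{Fixed ideals of Cartier algebras and faces of blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a $p^{-e}$-linear map on an $F$-finite domain $R$ and let $\ba$ be an ideal. For toric data, Hsiao, Schwede and Zhang showed that the ideals fixed by $\phi$ and $\ba^t$ are the sums of certain ideals indexed by the faces of a Newton polyhedron. We extend this classification to arbitrary $R$, $\phi$ and $\ba$, with faces defined on the blow-up of $\ba$. When the blow-up has a suitable $F$-pure boundary, the faces are indexed by centers of $F$-purity. For any Cartier algebra and any real $t>0$, the lattice of fixed ideals is a quotient of a lattice of sheaves on the blow-up, and we give a sharp bound on $t$ beyond which the two agree. We also classify the fixed ideals of arbitrary graded families of monomial ideals on affine monoid algebras, and show that $\phi$-fixed ideals need not be closed under intersection.
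\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite Noetherian domain of characteristic $p>0$, let $q=p^e>1$, and let $\phi:R\to R$ be a non-zero additive map with $\phi(r^qs)=r\phi(s)$. Fix a non-zero ideal $\ba$ and a number $t>0$ with $t(q-1)\in\bZ$. We are interested in the ideals $I$ for which
\begin{equation}\label{eq:fixed}
\sum_{n>0}\phi^n\left(\overline{\ba^{t(q^n-1)}}\cdot I\right)=I .
\end{equation}
For $\ba=R$ the condition reads $\phi(I)=I$. Blickle and B\"ockle \cite{BB} proved that it then has finitely many solutions, extending results on Frobenius splittings \cite{KM,SchAdj}. In general the solutions are the $F$-pure submodules of $R$ over a Cartier algebra, in the sense of Blickle \cite{Bli}.

Motivated by \cite[Question 5.4]{Bli}, Hsiao, Schwede and Zhang solved \eqref{eq:fixed} when $R$ is a normal toric ring, $\phi$ is toric and $\ba$ is monomial \cite[Theorem 3.5]{HSZ}. They attach an ideal $I_\tau$ to each face $\tau$ of $t\Newt(\ba)$, and prove that the solutions are the sums of the $I_\tau$. (They allow any $t\in\bZ_{(p)}$ and sum over the $n$ with $t(q^n-1)\in\bZ$, which amounts to replacing $\phi$ by an iterate.) For non-toric triples, the descriptions known to us concern the two extremes. These are the test ideal, which Schwede and Tucker computed on the normalized blow-up of $\ba$ \cite{ST}, and the non-$F$-pure ideal \cite{FST}.

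We show that the classification by faces needs no toric hypothesis. Put $Y=\Proj\bigoplus_m\overline{\ba^m}$ and $\sL=\ba\cO_Y$. On fractional ideal sheaves of $Y$ there is the operator $\psi(\sI)=\phi(\sL^{t(q-1)}\sI)$, which is locally a single $q^{-1}$-linear map. Consider a sheaf $\sJ=\psi(\sJ)$ that has a largest proper $\psi$-compatible subsheaf $\sJ^\circ$, and set
\[
I_\sJ=\phi^n\big(H^0(Y,\sL^{t(q^n-1)}\sJ)\big)\qquad(n\gg0).
\]
We call $\sJ$ a \emph{face} of $(R,\phi,\ba^t)$ if $I_\sJ\subseteq R$ and $I_\sJ\not\subseteq H^0(Y,\sJ^\circ)$. For toric data the last condition says that a face of the translated Newton polyhedron has a lattice point in its relative interior.

\begin{mainthm}[Theorem \ref{thm:faces}]
For arbitrary $(R,\phi,\ba^t)$ as above, the set $\sF$ of faces is finite. An ideal $I$ satisfies \eqref{eq:fixed} if and only if $I=\sum_{\sJ\in\sG}I_\sJ$ for some $\sG\subseteq\sF$. The ideals $I_\sJ$ are distinct, and none of them can be omitted. The same holds without the integral closures in \eqref{eq:fixed}, with $Y$ the ordinary blow-up.
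\end{mainthm}

This reduces the problem to the case of one map treated in \cite{BB}. That case is not combinatorial in general, as the Fermat quartic in \cite[Example 3.8]{HSZ} shows. However, a local condition on $Y$ is enough to make the faces explicit. Suppose that $X=\Spec R$ is a normal variety and that $\Delta$ is the divisor of $\phi$. Write $\pi:Y\to X$, $\sL=\cO_Y(-G)$ and $K_Y+\Delta_Y=\pi^*(K_X+\Delta)+tG$.

\begin{theorem*}[Theorem \ref{thm:centers}]
Suppose there is an $F$-pure pair $(Y,B)$ such that $(q-1)(K_Y+B)$ is Cartier and $B-\Delta_Y$ is supported on $\lfloor B\rfloor$. Then the faces are indexed by an explicit set $\sZ$ of centers of $F$-purity of $(Y,B)$. The solutions of \eqref{eq:fixed} correspond bijectively to the upward closed subsets of $\sZ$.
\end{theorem*}

The hypothesis holds whenever $\Delta_Y$ is supported on a toroidal boundary, and the main theorem of \cite{HSZ} is the case of the toric boundary (Example \ref{ex:toric}). In the simple normal crossing case, after reduction to characteristic $p\gg0$, we obtain a formula for all solutions in which Frobenius does not appear (Corollary \ref{cor:snc}).

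Behind these results is a statement that requires neither a single map nor a rational exponent.

\begin{theorem*}[Theorems \ref{thm:blowup} and \ref{thm:wild}]
Let $\cC$ be any Cartier algebra on $R$ and let $t>0$ be real. The lattice of ideals fixed by $\cC$ and $\ba^t$ is a quotient of the corresponding lattice of sheaves on $Y$. The two lattices are isomorphic if $t$ exceeds the dimension of every fiber of $\pi$. If $t\notin\bZ_{(p)}$, then the fixed ideals correspond bijectively to the $\cC$-fixed ideal sheaves on $X\setminus V(\ba)$.
\end{theorem*}

The bound on $t$ is sharp (Example \ref{ex:cone}). In Section \ref{sec:toric} we return to monomial data and give a combinatorial classification for all graded families on all affine monoid algebras. It removes from \cite[Theorem 3.5]{HSZ} the normality of $R$, the $\bQ$-Cartier and index conditions, the restriction on $t$, and the integral closure. Finally, Example \ref{ex:intersection} gives a negative answer to the question, raised in \cite[Remark 2.4]{HSZ}, whether $\phi$-fixed ideals are always closed under intersection.

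The idea of blowing up $\ba$ and applying Serre vanishing is taken from \cite{ST}. The stable images $S^0$ and the use of Castelnuovo--Mumford regularity come from \cite{SchLin,Kee}. The new point is that these methods control the whole lattice of fixed ideals.

\section{Preliminaries on fixed ideals and fixed sheaves}

Throughout, $R$ is an $F$-finite Noetherian domain, hence excellent, with fraction field $K$, and $X=\Spec R$. A \emph{fractional ideal} is a finitely generated $R$-submodule of $K$, possibly zero. We regard $p^{-e}$-linear maps as additive maps and extend them to $K$ by $\phi(r/s)=\phi(rs^{p^e-1})/s$.

\subsection{Cartier algebras}
A \emph{Cartier algebra} $\cC=\bigoplus_{e\ge0}\cC_e$ on $R$ consists of groups $\cC_e$ of $p^{-e}$-linear maps $R\to R$, with $\cC_0=R$ and $\cC_e\circ\cC_f\subseteq\cC_{e+f}$. For $N\subseteq K$ we write $\cC_e(N)$ for the additive span of the images of $N$. It is an $R$-module.

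Fix a non-zero ideal $\ba$ and a real number $t>0$, and put $m_e=\lceil t(p^e-1)\rceil$. Let either $\ba_m=\ba^m$ for all $m$, or $\ba_m=\overline{\ba^m}$ for all $m$. Define
\[
\cD_e(I)=\cC_e(\ba_{m_e}I),\qquad \cD_+(I)=\sum_{e>0}\cD_e(I).
\]
Since $p^fm_e+m_f\ge m_{e+f}$, we have $\cD_e\cD_f(I)\subseteq\cD_{e+f}(I)$. A fractional ideal $I$ is \emph{compatible} if $\cD_+(I)\subseteq I$ and \emph{fixed} if $\cD_+(I)=I$. By iteration, a fixed $I$ satisfies
\begin{equation}\label{eq:tail}
I=\sum_{e\ge n}\cD_e(I)\qquad\text{for every }n\ge1.
\end{equation}

We use the following result of Blickle \cite[Proposition 2.13]{Bli}: for a coherent module over a Cartier algebra, the iterated images under the positive part of the algebra stabilize. Thus a compatible $I$ contains a largest fixed submodule, namely $\underline I=\cD_+^n(I)$ for $n\gg0$. The fixed fractional ideals form a lattice with join $I+J$ and meet $\underline{I\cap J}$. The meet can be smaller than the intersection, even for one map.

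\begin{example}\label{ex:intersection}
Let $R=\mathbb F_p[x,y]$ and $q=p^e\ge4$. Let $\theta$ send $x^iy^j$ to $x^{i/q}y^{j/q}$ if $q$ divides $i$ and $j$, and to $0$ otherwise. Put $\phi=\theta(g\,\cdot)$, where
\[
g=x^{2q-2}+y^{2q-2}+x^qy^{q-3}+x^{q-3}y^q .
\]
Let $I=\langle xy,y^2\rangle$. Every monomial occurring in $gI$ is divisible by $y$ and is different from $y^q$, so $\phi(I)\subseteq I$. Moreover $\phi(y^2)=y^2$ and $\phi(y^3)=xy$. Hence $\phi(I)=I$, and by symmetry $\phi(J)=J$ for $J=\langle x^2,xy\rangle$. Now $I\cap J=\langle xy\rangle$, and every monomial occurring in $g\langle xy\rangle$ has an exponent greater than $q$. So $xy\notin\phi(I\cap J)$, and $I\cap J$ is not $\phi$-fixed.
\end{example}

\subsection{Fixed sheaves on the blow-up}
The ring $\bigoplus\ba_m$ is a finite module over $\bigoplus\ba^m$. So there is an integer $h\geq 0$ with
\begin{equation}\label{eq:h}
\ba_{m+1}=\ba\cdot\ba_m\qquad\text{for } m\ge h,
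\end{equation}
and $Y=\Proj\bigoplus\ba_m$ is finite over the blow-up of $\ba$. The map $\pi:Y\to X$ is projective and birational, and $\sL=\ba\cO_Y$ is invertible and ample. Unless we say otherwise, a \emph{sheaf} is a coherent $\cO_Y$-submodule of the constant sheaf $K$. We write $H^0(\sI)=H^0(Y,\sI)\subseteq K$. Serre's theorems give the following.
\begin{itemize}
\item[(S1)] For a fractional ideal $I$, we have $H^0(\sL^mI)=\ba_mI$ for $m\gg0$.
\item[(S2)] A surjection of coherent $\cO_Y$-modules is surjective on global sections after twisting by $\sL^m$, for $m\gg0$.
\end{itemize}

For a sheaf $\sI$, let $\cD_e(\sI)=\cC_e(\sL^{m_e}\sI)$ be the sum of the images of the $\cO_Y$-linear maps $\phi:F^e_*(\sL^{m_e}\sI)\to K$ with $\phi\in\cC_e$. It is quasi-coherent. Compatible and fixed sheaves are defined as before, and \eqref{eq:tail} holds for fixed sheaves. Blickle's result, applied on a finite affine cover, gives $\underline\sI$ for every compatible $\sI$. Note that for compatible $\sI$,
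\begin{equation}\label{eq:sections}
\cD_e\big(H^0(\sI)\big)\subseteq\cC_e\big(H^0(\sL^{m_e}\sI)\big)\subseteq H^0(\sI).
\end{equation}

\subsection{Maps, divisors and centers}\label{sec:dictionary}
The following facts are needed only in Section \ref{sec:centers}; see \cite{SchAdj,SchCen,BS}. Let $V$ be a normal variety over an $F$-finite field, with function field $K$. Any two non-zero $q^{-1}$-linear maps of $K$ differ by premultiplication with an element of $K$. Each such map $\theta$ has a $\bQ$-divisor $\Delta_\theta$ on $V$, which is effective exactly where $\theta$ preserves $\cO_V$. One has
\[
\Delta_{\theta(g\,\cdot)}=\Delta_\theta+\tfrac1{q-1}\Div(g),
\]
and the formation of $K_V+\Delta_\theta$ commutes with birational pullback.

An effective $B$ with $(q-1)(K_V+B)$ Cartier is locally of the form $\Delta_\theta$, with $\theta$ unique up to a unit. The pair $(V,B)$ is \emph{$F$-pure} if these maps $\theta:\cO_V\to\cO_V$ are surjective. In that case the ideals $J$ with $\theta(J)\subseteq J$ are radical and finite in number, and their minimal primes have the same property. The closed subvarieties defined by such primes, including $V$ itself, are the \emph{centers} of $(V,B)$. The coefficients of $B$ are at most $1$, and the centers of codimension one are the components of $\lfloor B\rfloor$.

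\section{Fixed ideals and the blow-up}\label{sec:blowup}

In this section $\cC$ and $t>0$ are arbitrary. For a fractional ideal $I$ and a compatible sheaf $\sI$, set
\[
\lambda(I)=\sum_{e\ge0}\cD_e(I\cO_Y),\qquad \rho(\sI)=\underline{H^0(\sI)}.
\]

\begin{lemma}\label{lem:coherent}
The module $\lambda(I)$ is coherent, and is the smallest compatible sheaf containing $I$. If $I$ is fixed, then so is $\lambda(I)$.
\end{lemma}

\begin{proof}
Let $\ba$ have $r$ generators, let $\phi\in\cC_e$, and put $q=p^e$. On the chart of $Y$ where $f\in\ba$ generates $\sL$, a regular function can be written as $b/f^{qn}$ with $b\in\ba_{qn}$ and $n\ge h+r$. By \eqref{eq:h} and the pigeonhole principle,
\[
\ba_{qn}\subseteq\ba^{q(n-h)}\subseteq(\ba^{n-h-r})^{[q]}.
\]
So $\phi(b/f^{qn})\in f^{-n}\ba^{n-h-r}$. Therefore $\cC_e(\cO_Y)\subseteq\sL^{-h-r}$ for all $e$. Choose $0\ne c\in R$ with $cI\subseteq R$. Then $\cD_e(I\cO_Y)\subseteq\cC_e(c^{-q}\cO_Y)\subseteq c^{-1}\sL^{-h-r}$, which proves coherence. Compatibility and minimality are clear.

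If $I$ is fixed, the compatible sheaf $\cD_+(\lambda(I))$ contains $\cD_+(I)=I$, so it equals $\lambda(I)$.
\end{proof}

\begin{lemma}\label{lem:key}
For any fractional ideal $I$ and all $e\gg0$,
\[
\cC_e\big(H^0(\sL^{m_e}\lambda(I))\big)\subseteq\cD_+(I).
\]
\end{lemma}

\begin{proof}
By coherence there are finitely many $\phi_j\in\cC_{e_j}$, with $e_j\ge0$, which give a surjection $\bigoplus_jF^{e_j}_*(\sL^{m_{e_j}}I)\to\lambda(I)$. By the projection formula, (S2) and (S1),
\[
H^0(\sL^m\lambda(I))=\sum_j\phi_j\big(\ba_{p^{e_j}m+m_{e_j}}I\big)\qquad\text{for }m\gg0.
\]
Since $t>0$, we may take $m=m_e$ with $e\gg0$. As $p^{e_j}m_e+m_{e_j}\ge m_{e+e_j}$, applying $\cC_e$ to the right side gives a submodule of $\sum_j\cD_{e+e_j}(I)$.
\end{proof}

\begin{theorem}\label{thm:blowup}
Let $\delta$ be the largest dimension of a fiber of $\pi$.
\begin{itemize}
\item[(i)] Every fixed fractional ideal $I$ satisfies $\rho(\lambda(I))=I$.
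\item[(ii)] The map $\rho$ is a surjective lattice homomorphism from fixed sheaves to fixed fractional ideals. It maps the fixed subsheaves of $\lambda(R)$ onto the fixed ideals of $R$.
\item[(iii)] If $t>\delta$, then both maps in {\rm(ii)} are bijective, with inverse $I\mapsto I\cO_Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be compatible. Applying \eqref{eq:tail} to $\rho(\lambda(I))$ with $n$ large, and then \eqref{eq:sections} and Lemma \ref{lem:key}, we get $\rho(\lambda(I))\subseteq I$. In particular $\rho(\lambda(R))\subseteq R$. If $I$ is fixed, the reverse inclusion holds because $I\subseteq H^0(\lambda(I))$. This proves (i), and with Lemma \ref{lem:coherent} it proves the surjectivity statements in (ii).

For fixed $I$ and $\sI$ we have $I\subseteq\rho(\sI)$ if and only if $\lambda(I)\subseteq\sI$. Hence $\rho$ preserves meets. Now let $\sI$ and $\sJ$ be fixed. By (S2),
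\[
H^0\big(\sL^{m_e}(\sI+\sJ)\big)=H^0(\sL^{m_e}\sI)+H^0(\sL^{m_e}\sJ)\qquad\text{for }e\gg0 .
\]
So \eqref{eq:tail} and \eqref{eq:sections} give $\rho(\sI+\sJ)\subseteq H^0(\sI)+H^0(\sJ)$. Applying a high power of $\cD_+$ gives $\rho(\sI+\sJ)\subseteq\rho(\sI)+\rho(\sJ)$. The other inclusion is clear, so (ii) holds.

For (iii), let $\sI$ be fixed. We have
\[
H^i\big(Y,F^e_*(\sL^{m_e}\sI)\otimes\sL^{-i}\big)=H^i(Y,\sL^{m_e-ip^e}\sI).
\]
This vanishes for $i>\delta$. For $1\le i\le\delta$ it vanishes when $e\gg0$, since $m_e-\delta p^e\to\infty$. Generators of $\ba$ give a finite map from $Y$ to a projective space over $R$, so Mumford's regularity theorem shows that $F^e_*(\sL^{m_e}\sI)$ is globally generated for $e\gg0$. By \eqref{eq:tail}, for $n\gg0$ the sheaf $\sI$ is therefore generated by
\[
V_n=\sum_{e\ge n}\cC_e\big(H^0(\sL^{m_e}\sI)\big)\subseteq H^0(\sI).
\]
Suppose that a submodule $N\subseteq H^0(\sI)$ generates $\sI$. By (S1), $V_n=\sum_{e\ge n}\cD_e(N)$ for $n\gg0$, so $\cD_+(N)$ also generates $\sI$. Starting from $N=H^0(\sI)$, we conclude that $\rho(\sI)\cO_Y=\sI$. Thus $\rho$ is injective, with the stated inverse.
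\end{proof}

When $t$ is irrational or has $p$ in its denominator, the answer is simpler. The next theorem makes precise the behavior noted in \cite[Remark 3.9]{HSZ} and \cite{FST}.

\begin{theorem}\label{thm:wild}
If $t\notin\bZ_{(p)}$, then restriction to $U=X\setminus V(\ba)$ is a bijection from the fixed ideals of $R$ to the coherent ideals $\sJ\subseteq\cO_U$ with $\sum_{e>0}\cC_e(\sJ)=\sJ$.
\end{theorem}

\begin{proof}
The operators $\cD_e$ and $\cC_e$ commute with localization and agree on $U$, so the map is defined. Given $\sJ$, the ideal $J=R\cap H^0(U,\sJ)$ is compatible, and $\underline J$ restricts to $\sJ$. This proves surjectivity.

Let $I$ be fixed, and choose $e_0$ with $I=\sum_{e=1}^{e_0}\cD_e(I)$. No $t(p^e-1)$ with $e>0$ is an integer. So there is $t'>t$ such that $m'_e=\lceil t'(p^e-1)\rceil$ equals $m_e$ for $e\le e_0$. Then $I$ is also fixed for the exponent $t'$, and $I=\sum_{e\ge n}\cC_e(\ba_{m'_e}I)$ for every $n\geq 1$.

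Let $J$ be a fixed ideal with $J|_U=I|_U$, and choose $N$ with $\ba^NI\subseteq J$. By \eqref{eq:h}, $\ba_{m'_e}\subseteq\ba^N\ba_{m_e}$ for $e\gg0$. Hence $I\subseteq\cD_+(J)=J$, and $I=J$ by symmetry.
\end{proof}

\section{Faces of a triple}\label{sec:faces}

Now let $\cC$ be generated by one non-zero $q^{-1}$-linear map $\phi$, and assume $t(q-1)\in\bZ$. For $\ba_m=\overline{\ba^m}$, the fixed ideals are the solutions of \eqref{eq:fixed}. Put $\psi(\sI)=\phi(\sL^{t(q-1)}\sI)$. Since $\sL$ is invertible, $\psi^n(\sI)=\phi^n(\sL^{t(q^n-1)}\sI)$. So $\sI$ is compatible if and only if $\psi(\sI)\subseteq\sI$, and fixed if and only if $\psi(\sI)=\sI$.

By \cite[\S4]{BB}, a coherent module over an $F$-finite ring, with one $q^{-1}$-linear endomorphism $\kappa$, has finitely many submodules $N$ with $\kappa(N)=N$. Applying this on a finite affine cover that trivializes $\sL$, we see that $\lambda(R)$ has finitely many fixed subsheaves.

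For a fixed sheaf $\sI$, put $S_n(\sI)=\phi^n\big(H^0(\sL^{t(q^n-1)}\sI)\big)$. We have
\[
\phi\big(H^0(\sL^{qm+t(q-1)}\sI)\big)\subseteq H^0(\sL^m\sI),
\]
with equality for $m\gg0$ by (S2). Hence the $S_n(\sI)$ decrease and stabilize. Call the stable value $S^0(\sI)$. It is compatible, since $\phi^j(\ba_{t(q^j-1)}S_n(\sI))\subseteq S_{n+j}(\sI)$. By \eqref{eq:tail},
\begin{equation}\label{eq:sandwich}
\rho(\sI)\subseteq S^0(\sI)\subseteq H^0(\sI).
\end{equation}

A non-zero fixed sheaf or fixed ideal is \emph{irreducible} if it is not the sum of two strictly smaller fixed ones. An irreducible sheaf $\sJ$ is not the sum of two proper compatible subsheaves either, as one sees by applying a high power of $\psi$. So it has a largest proper compatible subsheaf $\sJ^\circ$.

\begin{definition}
A \emph{face} of $(R,\phi,\ba^t)$ is an irreducible fixed sheaf $\sJ$ such that $S^0(\sJ)\subseteq R$ and $S^0(\sJ)\not\subseteq H^0(\sJ^\circ)$. We write $I_\sJ=S^0(\sJ)$, and we let $\sF$ be the set of faces.
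\end{definition}

\begin{lemma}\label{lem:dichotomy}
Let $\sJ$ be an irreducible fixed sheaf. If $S^0(\sJ)\not\subseteq H^0(\sJ^\circ)$, then $S^0(\sJ)=\rho(\sJ)$ and $\lambda(\rho(\sJ))=\sJ$. Otherwise $\rho(\sJ)=\rho(\underline{\sJ^\circ})$.
\end{lemma}

\begin{proof}
Put $N=S^0(\sJ)$. In the first case $\lambda(N)$ is a compatible subsheaf of $\sJ$ not contained in $\sJ^\circ$, so $\lambda(N)=\sJ$. Lemma \ref{lem:key} then says that $N\subseteq\cD_+(N)$. Thus $N$ is fixed, and $N=\rho(\sJ)$ by \eqref{eq:sandwich}.

In the second case the fixed sheaf $\lambda(\rho(\sJ))$ lies in $\sJ^\circ$, hence in $\underline{\sJ^\circ}$. So $\rho(\sJ)\subseteq\rho(\underline{\sJ^\circ})\subseteq\rho(\sJ)$.
\end{proof}

\begin{theorem}\label{thm:faces}
The set $\sF$ is finite. An ideal $I\subseteq R$ is fixed if and only if $I=\sum_{\sJ\in\sG}I_\sJ$ for some $\sG\subseteq\sF$. For $\sJ'\in\sF$,
\begin{equation}\label{eq:order}
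I_{\sJ'}\subseteq\sum_{\sJ\in\sG}I_\sJ\iff\sJ'\subseteq\sum_{\sJ\in\sG}\sJ .
\end{equation}
The map $\sJ\mapsto I_\sJ$ is a bijection from $\sF$ to the set of irreducible fixed ideals.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dichotomy}, a face satisfies $I_\sJ=\rho(\sJ)$ and $\sJ=\lambda(I_\sJ)\subseteq\lambda(R)$. So $\sF$ is finite, and every sum of ideals $I_\sJ$ is fixed. Both $\lambda$ and $\rho$ preserve sums, which gives \eqref{eq:order}.

By Theorem \ref{thm:blowup}, every fixed ideal is $\rho(\sI)$ for some fixed $\sI\subseteq\lambda(R)$. We show that $\rho(\sI)$ is a sum of ideals $I_\sJ$, by induction over the finite poset of these sheaves. For $\sI=0$ take the empty sum. If $\sI$ is a sum of two smaller fixed sheaves, use that $\rho$ preserves sums. If $\sI$ is irreducible, then $\rho(\sI)\subseteq R$ and Lemma \ref{lem:dichotomy} show that either $\sI$ is a face with $\rho(\sI)=I_\sI$, or $\rho(\sI)=\rho(\underline{\sI^\circ})$. In the latter case the induction hypothesis applies.

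It follows that every irreducible fixed ideal is some $I_\sJ$, and $\sJ$ is unique by \eqref{eq:order}. Conversely, suppose $I_\sJ=I_1+I_2$ with $I_1,I_2$ fixed. Then $\sJ=\lambda(I_1)+\lambda(I_2)$, so $\sJ=\lambda(I_i)$ for some $i$. Applying $\rho$ gives $I_\sJ=I_i$.
\end{proof}

\section{Faces and centers of $F$-purity}\label{sec:centers}

Keep the setting of Section \ref{sec:faces}. Assume further that $X$ is a normal variety over an $F$-finite field and that $\ba_m=\overline{\ba^m}$. Then $Y$ is the normalized blow-up, and $H^0(\sL^m)=\ba_m$ for all $m\geq 0$. Write $\Delta$ for the divisor of $\phi$ on $X$, and put $\sL=\cO_Y(-G)$ and $\Delta_Y=\pi^*(K_X+\Delta)-K_Y+tG$. We assume:
\begin{itemize}
\item[$(*)$] $B$ is an effective $\bQ$-divisor on $Y$ such that $(q-1)(K_Y+B)$ is Cartier, $(Y,B)$ is $F$-pure, and $B-\Delta_Y$ is supported on $\lfloor B\rfloor$.
\end{itemize}
For example, $B$ may be any reduced simple normal crossing or toroidal boundary containing $\Supp\Delta_Y$. The coefficients of $\Delta_Y$ may be negative or greater than one. Set
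\[
\sM=\cO_Y(\lfloor B-\Delta_Y\rfloor).
\]

On a small affine chart $\Spec A$ of $Y$, let $\theta$ be the surjective map attached to $B$. By \S\ref{sec:dictionary}, the operator $\psi$ is given there by a map $\theta(g\,\cdot)$ with $\Div(g)=(q-1)(\Delta_Y-B)$. We denote this map by $\psi$ too. An element $f\in K$ is a section of $\sM$ on the chart if and only if
\[
h_f:=f^{q-1}/g\in A .
\]
Other choices change $h_f$ by a unit. For a center $Z$ of $(Y,B)$, let $\sM_Z\subseteq\sM$ consist of the sections $f$ such that $h_f$ vanishes on $Z$.

Call $Z$ \emph{relevant} if $\sM_Z\ne\sM$. This means that some $h_{f_0}$ is a unit at the generic point $\eta$ of $Z$. Since $(f/f_0)^{q-1}=h_f/h_{f_0}$ and $Y$ is normal, $f_0$ then generates $\sM_\eta$, and $\sM_Z$ consists of the sections with germ in $\fm_\eta\sM_\eta$. In particular $\sM_Z$ is always a coherent subsheaf.

\begin{proposition}\label{prop:local}
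The sheaves $\sM$ and $\sM_Z$ are compatible. Every compatible $\sN\subseteq\sM$ is fixed, and is the intersection in $\sM$ of the sheaves $\sM_Z$ that contain it.
\end{proposition}

\begin{proof}
We work on a chart. Let $v$ be the valuation of a component of $\lfloor B\rfloor$. The map $\theta$ preserves the valuation ring and its maximal ideal, so $v(\theta(f))\ge v(f)/q$ for all $f\in K$. Hence
\begin{equation}\label{eq:val}
v(\psi(f))\ge\big(v(g)+v(f)\big)/q .
\end{equation}
Thus $\psi$ preserves the condition $v(f)\ge v(g)/(q-1)$. Along all other prime divisors $g$ is a unit. So $\sM$ is compatible.

Let $Z$ be relevant, with $\eta$ and $f_0$ as above. For $a\in\fm_\eta$ we have $\psi(af_0)=f_0\,\theta(a/h_{f_0})\in\fm_\eta f_0$. So $\sM_Z$ is compatible.

Let $\sN\subseteq\sM$ be compatible, with module of sections $N$ on the chart. Choose $c\in A$ with $\theta(c)=1$. For $f\in N$ we have $\psi(ch_ff)=\theta(cf^q)=f$. So $\sN$ is fixed.

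Finally, let $f'\ne0$ be a section of $\sM$ that lies in every $\sM_Z$ containing $\sN$. We must show that $f'\in N$. Put $h'=h_{f'}$, and let $\bh\subseteq A$ be the ideal generated by the $h_f$ with $f\in N$. Since $a=\theta(ca^q)$, the ideals $\theta^m(\bh)$ increase. Choose $m$ at which they stabilize. Then $\theta^m(\bh)$ is preserved by $\theta$, so it is an intersection of ideals of centers $Z$. Each of these satisfies $\sN\subseteq\sM_Z$, since this can be tested at the generic point of $Z$. Therefore
\[
h'\in\theta^m(\bh).
\]
For $0\neq f\in N$, the element $f'f^{q-2}/g$ has $(q-1)$-st power $h'h_f^{q-2}$, so it lies in $A$. Multiplying by $f$ gives $f'h_f\in N$. Thus $f'\bh\subseteq N$. Put $s=1+q+\dots+q^m$, so that $g^sf'=(f')^{q^{m+1}}(h')^{-s}$. Then
\begin{align*}
N\supseteq\psi^{m+1}(f'\bh)&=f'\,\theta^{m+1}\big((h')^{-s}\bh\big)\supseteq f'\,\theta^{m+1}\big((h')^{-q^m}\bh\big)\\
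&=f'\,\theta\big((h')^{-1}\theta^m(\bh)\big)\supseteq f'\,\theta(A)=f'A.\qedhere
\end{align*}
\end{proof}

For a center $Z$, let $\sJ_Z$ be the intersection in $\sM$ of the $\sM_{Z'}$, over all centers $Z'$ that do not contain $Z$. Put $I_Z=S^0(\sJ_Z)$. Let $B_0$ be the sum of the components of $\lfloor B\rfloor$ that have coefficient zero in $\Delta_Y$, and set
\[
\sZ=\{\text{centers }Z\mid Z\not\subseteq B_0\text{ and }I_Z\not\subseteq H^0(\sM_Z)\}.
\]

\begin{theorem}\label{thm:centers}
Under $(*)$, the faces of $(R,\phi,\ba^t)$ are the sheaves $\sJ_Z$ with $Z\in\sZ$. The map $\sG\mapsto\sum_{Z\in\sG}I_Z$ is an order isomorphism from the subsets of $\sZ$ that are upward closed under inclusion to the fixed ideals. In particular, the lattice of fixed ideals is distributive.
\end{theorem}

\begin{proof}
Let $Z$ be relevant. We claim that for compatible $\sN\subseteq\sM$,
\begin{equation}\label{eq:prime}
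\sJ_Z\subseteq\sN\iff\sN\not\subseteq\sM_Z .
\end{equation}
Indeed, $\sJ_Z=\sM$ at the generic point of $Z$, so $\sJ_Z\not\subseteq\sM_Z$. Conversely, if $\sN\not\subseteq\sM_Z$, then no center $Z'$ with $\sN\subseteq\sM_{Z'}$ contains $Z$. So $\sJ_Z\subseteq\sN$ by Proposition \ref{prop:local}.

By \eqref{eq:prime}, $\sJ_Z$ is irreducible and $\sJ_Z^\circ=\sJ_Z\cap\sM_Z$. Moreover, every compatible $\sN\subseteq\sM$ is the sum of the sheaves $\sJ_Z\subseteq\sN$ with $Z$ relevant, because $\sN$ and this sum lie in the same sheaves $\sM_Z$. So the $\sJ_Z$ with $Z$ relevant are all the irreducible fixed subsheaves of $\sM$.

If $Z\supseteq Z'$ then $\sJ_Z\subseteq\sJ_{Z'}$, and otherwise $\sJ_{Z'}\subseteq\sM_Z$. Hence, for relevant centers,
\begin{equation}\label{eq:poset}
\sJ_Z\subseteq\sum_i\sJ_{Z_i}\iff Z\supseteq Z_i\text{ for some }i .
\end{equation}

It remains to decide which of these sheaves give ideals of $R$. Let $\sM'=\cO_Y(\lfloor B-\Delta_Y\rfloor-B_0)$, which is the intersection of the $\sM_P$ over the components $P$ of $B_0$. Along a non-exceptional prime divisor the coefficient of $\Delta_Y$ is non-negative, so that of $\lfloor B-\Delta_Y\rfloor-B_0$ is non-positive. As $R$ is normal, $H^0(\sM')\subseteq R$.

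We next check, at each prime divisor $P$ of $Y$, that $\lambda(I)\subseteq\sM'$ for every fixed ideal $I\neq 0$. If $P$ is not a component of $\lfloor B\rfloor-B_0$, then $\Delta_Y$ is effective at the generic point of $P$. So $\psi$ preserves the local ring there, which is the stalk of $\sM'$ and contains $I$. Otherwise let $v$ be the valuation of $P$, and let $s$ be its minimum on the stalk of $\lambda(I)$. Since $\lambda(I)$ is fixed, \eqref{eq:val} gives $s\ge(v(g)+s)/q$. That is, $s\ge v(g)/(q-1)$, as required.

A face $\sJ=\lambda(I_\sJ)$ therefore lies in $\sM'$. So $\sJ=\sJ_Z$ for a relevant $Z$, and $Z\not\subseteq B_0$ because $\sJ_Z\not\subseteq\sM_Z$. Conversely, if $Z\not\subseteq B_0$ then $\sJ_Z\subseteq\sM'$, so $I_Z\subseteq R$. Since $\sJ_Z^\circ=\sJ_Z\cap\sM_Z$ for relevant $Z$, and all members of $\sZ$ are relevant, the faces are as stated. The rest follows from Theorem \ref{thm:faces} and \eqref{eq:poset}.
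\end{proof}

Some hypothesis such as $(*)$ is needed here, since the lattice in \cite[Example 3.8]{HSZ} is not distributive.

\begin{example}\label{ex:toric}
Suppose that $B$ is the divisor of one global map $\theta$ with $\theta(1)=1$, and write $\phi=\theta(\gamma\,\cdot)$. For $f\in H^0(\sM)$, the element $b=f^{q-1}/\gamma$ lies in $H^0(\sL^{t(q-1)})=\ba_{t(q-1)}$, and $\phi(bf)=f$. So every compatible submodule of $H^0(\sM)$ is fixed. In particular $I_Z=H^0(\sJ_Z)$ by \eqref{eq:sandwich}.

For toric data take $\theta$ to be the canonical splitting, $B$ the toric boundary and $\gamma=x^{-w}$. Then $H^0(\sM)$ is spanned by the $x^v$ with $v\in\frac w{1-q}+t\Newt(\ba)$. The centers are the orbit closures $Z_\tau$, indexed by the faces $\tau$ of this polyhedron, and $x^v$ lies in $\sM_{Z_\tau}$ exactly when $v\notin\tau$. Thus $I_{Z_\tau}$ is spanned by the $x^v$ with $v\in\relint\tau'$ for some $\tau'\supseteq\tau$. The ideals $I_\tau$ of \cite{HSZ} are the $R\cap I_{Z_\tau}$, and we recover their main theorem.
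\end{example}

In large characteristic no global splitting is needed. We use Hara's surjectivity theorem \cite[Proposition 3.6, Corollary 3.8 and \S4]{Hara} in the following form. Let $Z$ be a smooth variety of characteristic zero that is projective over an affine variety. Let $H$ be an ample $\bQ$-divisor on $Z$ whose fractional part has simple normal crossing support. Then, after reduction to characteristic $p\gg0$, the trace map
\begin{equation}\label{eq:hara}
H^0\big(Z,\omega_Z(\lceil p^jH\rceil)\big)\longrightarrow H^0\big(Z,\omega_Z(\lceil H\rceil)\big)
\end{equation}
is surjective for all $j$. As usual, this refers to the closed fibers over a dense open subset of the base of a model.

\begin{corollary}\label{cor:snc}
Let $X$ be a normal affine variety over an algebraically closed field of characteristic zero. Let $\Delta\ge0$ satisfy $K_X+\Delta\sim_\bQ0$, let $\ba\ne0$, and let $t>0$ be rational. Assume that the normalized blow-up $Y$ is smooth and that $\Delta_Y$ has simple normal crossing support. Let $D$ be the reduced sum of the components of $\Delta_Y$ with integer coefficient.

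Reduce to characteristic $p\gg0$, and let $\phi$ be a $q^{-1}$-linear map with divisor $\Delta$, where $t(q-1)\in\bZ$. Then the non-zero solutions of \eqref{eq:fixed} are the ideals
\[
H^0\big(Y,\ \mathcal I_W\cdot\cO_Y(D+\lceil-\Delta_Y\rceil)\big),
\]
where $\mathcal I_W$ is the radical ideal of a possibly empty union $W$ of strata of $D$.
\end{corollary}

\begin{proof}
Take $B=\Supp\Delta_Y$. Then $B_0=0$ and $\sM'=\sM=\cO_Y(D+\lceil-\Delta_Y\rceil)$. The relevant centers are $Y$ and the strata of $D$, and for these $\sM_Z=\mathcal I_Z\sM$. So the non-zero compatible subsheaves of $\sM$ are the $\mathcal I_W\sM$. By the proof of Theorem \ref{thm:centers}, the fixed ideals are the $\rho(\sN)$ with $\sN\subseteq\sM$ compatible. It suffices to show that $\rho(\sN)=H^0(\sN)$.

The divisor $H=-(K_Y+\Delta_Y)\sim_\bQ-tG$ is ample, and $\sM=\omega_Y(D+\lceil H\rceil)$. For relevant $Z$, let $D_Z$ be the divisor cut out on $Z$ by the components of $D$ that do not contain $Z$. Taking residues gives
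\[
\sQ_Z:=\sJ_Z/\sJ_Z^\circ=\sM|_Z(-D_Z)\cong\omega_Z(\lceil H|_Z\rceil).
\]
The trace commutes with residues, so $\phi^n$ induces on this quotient the map \eqref{eq:hara} with $p^j=q^n$, up to a unit. By Hara's theorem and (S2), $S^0(\sJ_Z)\to H^0(\sQ_Z)$ is surjective. If $H^0(\sQ_Z)\ne0$, then $S^0(\sJ_Z)=\rho(\sJ_Z)$ by Lemma \ref{lem:dichotomy}. So in all cases $\rho(\sJ_Z)$ surjects onto $H^0(\sQ_Z)$.

We now use induction on $\sN$. If $\sN\ne0$, choose a center $Z$ minimal with $\sN\not\subseteq\sM_Z$, and put $\sN'=\sN\cap\sM_Z$. For any other relevant $Z'$ with $\sJ_{Z'}\subseteq\sN$ we have $Z\not\supseteq Z'$, so $\sJ_{Z'}\subseteq\sN'$. Hence $\sN=\sJ_Z+\sN'$ and $\sN/\sN'=\sQ_Z$. Therefore
\[
H^0(\sN)=\rho(\sJ_Z)+H^0(\sN')=\rho(\sJ_Z)+\rho(\sN')=\rho(\sN).\qedhere
\]
\end{proof}

\begin{example}\label{ex:cone}
Let $X=\mathbb A^n$ with $n\ge2$, and let $\ba=\fm$ be the ideal of the origin. Let $\Delta=\Div(f)$, where $f$ is a form of degree $d$ defining a smooth irreducible projective hypersurface. Let $t$ be a positive integer with $s=d+t-n\ge0$. Then $\Delta_Y=V+(s+1)E$, where $V$ is the strict transform of $\Delta$ and $E$ is the exceptional divisor. With $B=V+E$ we get $\sM=\cO_Y(-sE)$. After reduction to characteristic $p\gg0$, the fixed ideals are
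\[
0,\quad f\fm^{t-n+1},\quad f\fm^{t-n},\quad \fm^{s+1},\quad \fm^{s+1}+f\fm^{t-n},\quad \fm^s,
\]
where $\fm^j=R$ for $j\le0$.

Here $\delta=n-1$. Take $t=\delta$, in any positive characteristic. The distinct sheaves $\cO_Y(-V-sE)$ and $\cO_Y(-V-(s+1)E)$ are fixed by Proposition \ref{prop:local}, and they lie in $\lambda(R)$. Both have global sections $\langle f\rangle$. So the inequality $t>\delta$ in Theorem \ref{thm:blowup}(iii) cannot be weakened.
\end{example}

\section{Fixed ideals on affine monoid algebras}\label{sec:toric}

Let $S$ be a finitely generated monoid with torsion-free group $M$, not necessarily normal. Let $k$ be an $F$-finite field and $R=k[S]$. Fix a $p^{-1}$-linear map $\kappa:k\to k$ with $\kappa(1)=1$. Define $\theta$ on $k[M]$ by $\theta(cx^u)=\kappa(c)x^{u/p}$ for $u\in pM$, and $\theta(cx^u)=0$ otherwise.

Let $\bb_m\subseteq k[M]$, for $m\ge0$, be $R$-modules spanned by monomials, with
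\[
\bb_0=R,\qquad\bb_m\bb_n\subseteq\bb_{m+n},\qquad\theta^e(\bb_{p^e-1})\subseteq R .
\]
We do not assume that $\bigoplus\bb_m$ is finitely generated. In this section an ideal $I$ is \emph{fixed} if
\[
\sum_{e>0}\theta^e(\bb_{p^e-1}I)=I .
\]
There are two basic cases, in which $\ba$ is monomial and $t\ge0$ is any real number.
\begin{itemize}
\item For a toric map $\phi=\theta^e(x^{-w}\,\cdot)$ on $R$ and $q=p^e$, take $\bb_m=x^{-wm/(q-1)}\ba_{\lceil tm\rceil}$ if $q-1$ divides $m$, and $\bb_m=0$ otherwise.
\item For $X$ normal and $\Delta$ any effective invariant $\mathbb R$-divisor, take $-K_X$ to be the toric boundary and $\bb_m=H^0(X,\cO_X(\lfloor-m(K_X+\Delta)\rfloor))\cdot\ba_{\lceil tm\rceil}$.
\end{itemize}

Let $\Gamma=\{(a,m)\mid x^a\in\bb_m\}$, a submonoid of $M\oplus\bZ$. Let $\Sigma$ be the convex cone that it generates, which need not be closed. Write $\hat v=(v,1)$ for $v\in M$. If $\hat v\in\Sigma$, then $\hat v$ is in the relative interior of exactly one face of $\Sigma$ \cite[Theorem 18.2]{Roc}. This is the smallest face containing $\hat v$, namely
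\[
\tau(v)=\{y\in\Sigma\mid n\hat v-y\in\Sigma\text{ for some integer }n>0\}.
\]
For a face $\tau$, let $\Lambda_\tau$ be the group generated by $\Gamma\cap\tau$.

\begin{definition}
Let $\tau$ be a face of $\Sigma$, and let $O$ be an orbit of multiplication by $p$ on the elements of finite order prime to $p$ in $(M\oplus\bZ)/\Lambda_\tau$. We call $(\tau,O)$ a \emph{marked face} if there is $u\in S$ such that $\hat u\in\relint\tau$ and the class of $\hat u$ is in $O$. We write $(\tau,O)\le(\tau',O')$ if $\tau\subseteq\tau'$ and $O$ maps into $O'$. Set
\[
I_{\tau,O}=\big\langle x^v\ \big|\ \hat v\in\relint\tau'\text{ and }p^j\hat v\in O+\Lambda_{\tau'}\text{ for some face }\tau'\supseteq\tau\text{ and some }j\ge0\big\rangle .
\]
\end{definition}

The following lemma is a simple case of the approximation of a semigroup by its cone and its group; compare \cite{KK}.

\begin{lemma}\label{lem:semigroup}
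Let $\hat v\in\Sigma$ and $z\in M\oplus\bZ$. For all $n\gg0$, if $n\hat v+z\in\Lambda_{\tau(v)}$, then $n\hat v+z\in\Gamma$.
\end{lemma}

\begin{proof}
Every lattice point of $\Sigma$ has a positive multiple in $\Gamma$. Choose $N>0$ with $N\hat v\in\Gamma$. If $\gamma\in\Gamma\cap\tau(v)$, then $l(n\hat v-\gamma)\in\Gamma$ for some $n>0$ and some positive multiple $l$ of $N$. Adding $(l-1)\gamma$ and multiples of $N\hat v$, we see that $jN\hat v-\gamma\in\Gamma$ for all $j\gg0$.

It suffices to treat one residue class $n=n_0+jN$ with $n_0\hat v+z\in\Lambda_{\tau(v)}$. Write $n_0\hat v+z=\gamma'-\gamma$ with $\gamma,\gamma'\in\Gamma\cap\tau(v)$. Then $n\hat v+z=\gamma'+(jN\hat v-\gamma)\in\Gamma$ for $j\gg0$.
\end{proof}

\begin{theorem}\label{thm:toric}
There are finitely many marked faces. The map $\sG\mapsto\sum_{(\tau,O)\in\sG}I_{\tau,O}$ is a bijection from the upward closed sets of marked faces to the fixed ideals of $R$.
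\end{theorem}

\begin{proof}
First we show, by separating terms as in \cite[Proposition 3.2]{HSZ}, that a fixed ideal $I=\langle f_1,\dots,f_r\rangle$ is monomial. As in \eqref{eq:tail}, for any $n\geq 1$ it is spanned by the elements $\theta^e(cx^af_i)$ with $e\ge n$, $c\in k$ and $x^a\in\bb_{p^e-1}$. For $n$ large, the exponents of each $f_i$ are distinct modulo $p^eM$. So each of these elements has at most one term.

For $u\in S$ and $v\in M$, write $u\to v$ if $p^e\hat v-\hat u\in\Gamma$ for some $e>0$. Equivalently, $x^v\in\theta^e(\bb_{p^e-1}x^u)$, and in particular $v\in S$. This relation is transitive, and $u\to v$ implies $u\to v+s$ for $s\in S$. A monomial ideal with exponent set $E$ is fixed if and only if
\[
E=\{v\mid u\to v\text{ for some }u\in E\}.
\]
Call $u\in S$ \emph{recurrent} if $u\to u$. For such $u$, the $x^v$ with $u\to v$ span a fixed ideal $I_u$, which is the smallest fixed ideal containing $x^u$.

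Every fixed ideal is a sum of ideals $I_u$. Indeed, given $v_0\in E$, choose a sequence $\cdots\to v_2\to v_1\to v_0$ in $E$. Since $R$ is Noetherian, $v_j=v_i+s$ for some $j>i$ and $s\in S$. Then $v_j\to v_i$ gives $v_j\to v_i+s=v_j$. So $v_j$ is recurrent and $x^{v_0}\in I_{v_j}$.

If $u$ is recurrent, then $(p^e-1)\hat u\in\Gamma\cap\tau(u)$ for some $e>0$. By this and Lemma \ref{lem:semigroup}, an element $u\in S$ is recurrent if and only if $\hat u\in\Sigma$ and $\hat u$ has finite order prime to $p$ modulo $\Lambda_{\tau(u)}$. So each recurrent $u$ determines a marked face $(\tau,O)$, and all marked faces arise in this way.

We claim that $I_u=I_{\tau,O}$. Suppose $p^e\hat v=\hat u+\gamma$ with $\gamma\in\Gamma$. Then $\hat v\in\Sigma$, and both $\hat u$ and $\gamma$ lie in $\tau(v)$. So $\tau\subseteq\tau(v)$ and $p^e\hat v\in O+\Lambda_{\tau(v)}$. Conversely, suppose $\tau\subseteq\tau(v)$ and $p^j\hat v\in O+\Lambda_{\tau(v)}$. Multiplication by $p$ permutes the finite set $O$ cyclically, so $p^e\hat v-\hat u\in\Lambda_{\tau(v)}$ for infinitely many $e$. By Lemma \ref{lem:semigroup}, $u\to v$. This proves the claim.

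Let $u'$ be recurrent, with marked face $(\tau',O')$. The ideal $I_{u'}$ lies in a sum of ideals $I_{\tau,O}$ if and only if $x^{u'}$ lies in one of them. By the description just given, $x^{u'}\in I_{\tau,O}$ means $(\tau,O)\le(\tau',O')$. This gives the bijection.

It remains to prove finiteness. Since $R$ is Noetherian, there are recurrent $u_1,\dots,u_l$ such that every recurrent $u$ has the form $u_i+s$ with $s\in S$. Fix a finite generating set of $S$, and write $s$ as a combination, with positive integer coefficients, of a subset $T$ of it. Then $\tau(u)$ is the smallest face containing $\hat u_i$ and $T\times\{0\}$, and $\hat u\equiv\hat u_i$ modulo $\Lambda_{\tau(u)}$. So the marked face of $u$ depends only on $i$ and $T$.
\end{proof}

\begin{example}
Let $R=k[x,y]$ and $\bb_m=\langle x^d,y^d\rangle^m$, where $d\ge2$ is prime to $p$. Let $\tau$ be the cone over the compact edge of the Newton polygon. The group $\Lambda_\tau$ is generated by $(d,0,1)$ and $(0,d,1)$. The torsion subgroup of $\bZ^3/\Lambda_\tau$ is $\bZ/d$, and the point $(i,d-i,1)$ has class $i$. So the markings of $\tau$ are the orbits of multiplication by $p$ on $(\bZ/d)\setminus\{0\}$. If $p\equiv1\pmod d$, this edge contributes $d-1$ pairwise incomparable irreducible fixed ideals. If each $\bb_m$ is replaced by its integral closure, it contributes only one.
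\end{example}

\end{document}
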